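\documentclass{amsart}
\usepackage{amssymb,amsmath}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\newtheorem{problem}{Problem}

\theoremstyle{definition}
\newtheorem{definition}{Definition}

\newcommand{\C}{\mathbb{C}}
\newcommand{\m}{\mathfrak{m}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\ord}{ord}

\title{The swap degree of the permutation algebra on qudits}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study the least number $\ell(N,d)$ such that products of at most $\ell(N,d)$ transpositions span the image of $\C[S_N]$ in $\mathrm{End}((\C^d)^{\otimes N})$. For every $d\geq 2$ we prove that $\ell(N,d)=N-N/\sigma_d+O(d^4)$, where $\sigma_d$ is the degree in which traces cut out the null cone of tuples of $d\times d$ matrices. We show that $\sigma_d=2d-2$ for $d\leq 5$, and we locate $\sigma_d$ within a logarithmic factor for larger $d$. This lowers the level at which the swap hierarchy for Quantum Max-$d$-Cut is known to be exact.
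\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

Fix $d\geq 2$. The group $S_N$ acts on $(\C^d)^{\otimes N}$ by permuting the factors, and the image $A_{N,d}$ of $\C[S_N]$ is called the \emph{swap algebra}. Its \emph{swap degree} $\ell(N,d)$ is the least $\ell$ such that $A_{N,d}$ is spanned by products of at most $\ell$ transpositions. We always have $\ell(N,d)\leq N-1$. For qubits the bound drops to $\lceil N/2\rceil$ by \cite{WCEHK}. In this paper we find what replaces the factor $1/2$ when $d$ is arbitrary.

Let $\sigma_d$ be the least integer $s$ with the following property: if all words of lengths $1,\ldots,s$ in a tuple of complex $d\times d$ matrices have trace zero, then all nonempty words in that tuple have trace zero. Our main result is proved in Section \ref{short}.

\begin{theorem}\label{main}
For all $N\geq 1$ and $d\geq 2$,
\begin{equation}
N-\left\lceil \frac{N}{\sigma_d}\right\rceil\ \leq\ \ell(N,d)\ <\ N-\frac{N}{\sigma_d}+d^4 .
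\end{equation}
Moreover there is an integer $c_d$, with $0\leq c_d<\sigma_d d^4$, such that for all large $N$
\begin{equation}
\ell(N,d)=N-\left\lceil \frac{N-c_d}{\sigma_d}\right\rceil .
\end{equation}
\end{theorem}

\noindent
The proof also identifies a spanning set.

\begin{corollary}\label{cycles}
The algebra $A_{N,d}$ is spanned by the permutations for which fewer than $\sigma_d d^4$ points lie in cycles of length greater than $\sigma_d$. If $s<\sigma_d$ and $C$ is any constant, then for large $N$ the permutations with at most $C$ points in cycles of length greater than $s$ do not span $A_{N,d}$.
\end{corollary}

The qubit case and the Cayley--Hamilton theorem both suggest that $\ell(N,d)$ should be close to $N-N/d$. The next theorem, proved in Section \ref{sigma}, shows that this is false for every $d\geq 3$.

\begin{theorem}\label{slope}
For every $d\geq 2$,
\begin{equation}
2d-2\ \leq\ \sigma_d\ \leq\ 2d\log_2 d+4d+1 .
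\end{equation}
If $d\leq 5$ then $\sigma_d=2d-2$. In particular
\begin{equation}
\ell(N,3)=\tfrac34N+O(1),\qquad \ell(N,4)=\tfrac56N+O(1),\qquad \ell(N,5)=\tfrac78N+O(1).
\end{equation}
\end{theorem}

A Quantum Max-$d$-Cut Hamiltonian is an element $H=\sum_{i<j}w_{ij}(1-(i\,j))$ of $A_{N,d}$ with real weights $w_{ij}\geq 0$. Level $\ell$ of the swap hierarchy bounds the largest eigenvalue of $H$ by the least $\lambda$ for which $\lambda-H=\sum_a p_a^*p_a$ holds in $A_{N,d}$, where each $p_a$ is a polynomial of degree at most $\ell$ in the transpositions. This hierarchy was introduced for qubits by Watts, Chowdhury, Epperly, Helton and Klep \cite{WCEHK}, and for general $d$ by Klep, \v{S}tekl and Vol\v{c}i\v{c} \cite{KSV}.

\begin{corollary}\label{sdp}
The swap hierarchy is exact for every Quantum Max-$d$-Cut Hamiltonian on $N$ sites at each level $\ell\geq N-N/\sigma_d+d^4$.
\end{corollary}

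The swap degree belongs to the circle of problems around the Nagata--Higman theorem. Procesi \cite{P} and Razmyslov \cite{R} identified $A_{N,d}$ with the space of multilinear invariants of $N$ matrices of size $d$. Razmyslov proved that matrix invariants are generated by traces of length at most $d^2$, which gives $\ell(N,d)\leq N-N/d^2$. Kuzmin's lower bound \cite{K} says that $\ell(N,d)=N-1$ for $N\leq d(d+1)/2$. These two theorems concern the square of the augmentation ideal of the ring of invariants, and the swap degree involves all of its powers. Theorems \ref{main} and \ref{slope} show that the generators of quadratic degree affect only the bounded term.

We argue in the ring of invariants. The lower bound on $\ell(N,d)$ comes from a valuation, the order of vanishing along a well chosen line of matrix tuples. The upper bound comes from the quotient by the traces of length at most $\sigma_d$. We control its top degree using the Cohen--Macaulay property and the $a$-invariant, which are also the ingredients of Derksen's degree bound \cite{D}.

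We have not determined $\sigma_d$ for $d\geq 6$. The general upper bound in Theorem \ref{slope} rests on a theorem of Shitov \cite{S}, and any better bound for the length of matrix algebras can be substituted in Proposition \ref{length}.

\begin{problem}
Decide whether $\sigma_d=2d-2$ for all $d$.
\end{problem}

\begin{problem}
Find the order of growth of $c_d$.
\end{problem}

\section{Permutations and products of traces}\label{dict}

Let $R^{(m)}$ be the graded algebra of polynomial functions of $m$ matrices $X_1,\ldots,X_m\in M_d(\C)$ which are invariant under simultaneous conjugation. It is generated by the traces of nonempty words in the $X_i$, see \cite{P}. We write $\m$ for the ideal of elements of positive degree, and $J_s$ for the ideal generated by the traces of words of lengths $1,\ldots,s$.

For $\pi\in S_N$ put
\begin{equation}
T_\pi=\prod_{(i_1\,\ldots\,i_r)}\tr(X_{i_1}\cdots X_{i_r})\in R^{(N)},
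\end{equation}
where the product runs over the cycles of $\pi$, fixed points included. This is the trace of $\pi^{-1}\circ(X_1\otimes\cdots\otimes X_N)$ on $(\C^d)^{\otimes N}$. The operators $X_1\otimes\cdots\otimes X_N$ span all endomorphisms. Hence $\pi\mapsto T_\pi$ induces a linear isomorphism from $A_{N,d}$ onto the multilinear part of $R^{(N)}$.

The multilinear part of $\m^k$ is spanned by those $T_\pi$ for which $\pi$ has at least $k$ cycles. The multilinear part of $J_s$ is spanned by those for which $\pi$ has a cycle of length at most $s$.

The following form of Weyl's polarization theorem lets us fix the number of matrices.

\begin{lemma}\label{weyl}
Let $I$ stand for $\m^k$ or for $J_s$. The following are equivalent.
\begin{enumerate}
\item The degree $N$ part of $R^{(m)}/I$ vanishes for all $m$.
\item It vanishes for $m=d^2$.
\item The multilinear part of $R^{(N)}/I$ vanishes.
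\end{enumerate}
\end{lemma}

\begin{proof}
The degree $N$ part of $R^{(m)}/I$ is a polynomial functor of $\C^m$, homogeneous of degree $N$. It is a subquotient of $\mathrm{Sym}^N(\C^m\otimes M_d(\C)^*)$. By the Cauchy formula it is a direct sum of Schur functors $S_\mu$ with $\mu\vdash N$ having at most $d^2$ rows. Each such functor is nonzero on $\C^{d^2}$, and on $\C^N$ it has a nonzero space of weight $(1,\ldots,1)$. So each of the three conditions says that the direct sum is empty.
\end{proof}

From now on $R=R^{(d^2)}$ and $\sigma=\sigma_d$.

\begin{definition}
For $N\geq 0$, let $\nu(N)$ be the largest $k$ such that $R_N\subset\m^k$.
\end{definition}

\begin{proposition}\label{nu}
We have $\ell(N,d)=N-\nu(N)$ for $N\geq1$, and the function $\nu$ is nondecreasing.
\end{proposition}

\begin{proof}
A permutation is a product of at most $\ell$ transpositions exactly when it has at least $N-\ell$ cycles. So such products span $A_{N,d}$ exactly when the multilinear part of $R^{(N)}/\m^{N-\ell}$ vanishes. Lemma \ref{weyl} now gives the first claim.

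For the second, note that $\nu(0)=0$. Let $N\geq 1$, $k=\nu(N)$ and $\pi\in S_{N+1}$. There is a permutation $\pi'\in S_N$ such that $T_\pi$ is obtained from $T_{\pi'}$ either by multiplication by $\tr X_{N+1}$ or by a substitution $X_i\mapsto X_iX_{N+1}$. Both operations preserve membership in $\m^k$. By Lemma \ref{weyl} we have $T_{\pi'}\in\m^k$, so $T_\pi\in\m^k$ for every $\pi$. The same lemma gives $\nu(N+1)\geq k$.
\end{proof}

\section{A valuation on the algebra $R$}\label{val}

Whether all words of a given length in a tuple have trace zero depends only on the linear span of the tuple. In the definition of $\sigma$ it is therefore enough to consider tuples of $d^2$ matrices. By the Nullstellensatz, and because every point of $\mathrm{Spec}\,R$ over $\C$ comes from a tuple, $\sigma$ is the least $s$ for which $J_s\subset R$ has radical $\m$. In particular $\sigma$ is finite.

Since $\sigma$ is minimal, there is a tuple $Y$ of $d^2$ matrices for which the shortest nonempty word of nonzero trace has length exactly $\sigma$. Let $w$ be such a word. For $f\in R$ define
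\begin{equation}
v_Y(f)=\ord_{t=0}f(tY)\in\mathbb{Z}_{\geq0}\cup\{\infty\}.
\end{equation}
This is a valuation, in which we allow the value $\infty$ on nonzero elements.

\begin{proposition}\label{upper}
For every $N\geq 0$ we have $\nu(N)\leq\lceil N/\sigma\rceil$.
\end{proposition}

\begin{proof}
The trace of a nonempty word of length $j$ has value $j$ or $\infty$, and it has value $\infty$ if $j<\sigma$. Thus $v_Y\geq\sigma$ on $\m$, and $v_Y\geq(k+1)\sigma$ on $\m^{k+1}$. The invariant $(\tr w)^k$ has degree $k\sigma$ and value $k\sigma$, so it does not lie in $\m^{k+1}$. This shows that $\nu(k\sigma)\leq k$. Take $k=\lceil N/\sigma\rceil$ and use the fact that $\nu$ is nondecreasing.
\end{proof}

\section{The ideal of short traces}\label{short}

In this section we prove Theorem \ref{main} and the two corollaries. Let $D=\dim R$, so that $1\leq D\leq d^4$.

We use two standard facts. By the theorem of Hochster and Roberts \cite{HR}, the ring $R$ is Cohen--Macaulay, so $H^i_\m(R)=0$ for $i\neq D$. By Boutot's theorem \cite{B} it has rational singularities. A positively graded ring with rational singularities has negative $a$-invariant \cite{F}, which means that $H^D_\m(R)$ is concentrated in negative degrees.

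\begin{proposition}\label{socle}
If $N\geq\sigma d^4$ then $R_N\subset J_\sigma$.
\end{proposition}

\begin{proof}
Let $K_\bullet$ be the graded Koszul complex over $R$ on the traces of words of lengths $1,\ldots,\sigma$. Its homology is killed by $J_\sigma$, which has radical $\m$, so the homology has finite length. Hence the natural map $\mathbf{R}\Gamma_\m(K_\bullet)\to K_\bullet$ is a quasi-isomorphism. On the other hand $K_\bullet$ is a bounded complex of free modules and $R$ is Cohen--Macaulay, so
\begin{equation}
\mathbf{R}\Gamma_\m(K_\bullet)\simeq K_\bullet\otimes_R H^D_\m(R)[-D].
\end{equation}
Comparing the two descriptions gives an isomorphism of graded modules
\begin{equation}
R/J_\sigma=H_0(K_\bullet)\cong H_D\big(K_\bullet\otimes_R H^D_\m(R)\big).
\end{equation}
The free module $K_D$ has a basis in degrees at most $D\sigma$. So $K_D\otimes_RH^D_\m(R)$ vanishes in all degrees $\geq D\sigma$, and so does its subquotient $R/J_\sigma$.
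\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
For $N\geq\sigma d^4$, Proposition \ref{socle} gives $R_N=\sum_{j=1}^{\sigma}R_jR_{N-j}$. As $\nu$ is nondecreasing, it follows that
\begin{equation}\label{step}
\nu(N)\geq 1+\nu(N-\sigma)\qquad\text{for } N\geq\sigma d^4 .
\end{equation}
The inequality $\nu(N)>N/\sigma-d^4$ is trivial for $N<\sigma d^4$, and \eqref{step} extends it to all $N$ by induction. Together with Propositions \ref{nu} and \ref{upper}, this proves the first assertion.

For the second, let $N_k$ be the largest $N$ with $\nu(N)\leq k$. The bounds just proved give
\begin{equation}
0\leq N_k-k\sigma<\sigma d^4 .
\end{equation}
If $k\geq d^4$ then \eqref{step} applies to $N_{k+1}$ and yields $\nu(N_{k+1}-\sigma)\leq k$. In other words $N_{k+1}\leq N_k+\sigma$. The nonnegative integers $N_k-k\sigma$ are therefore eventually nonincreasing, so they are eventually equal to a constant $c_d$. Since $\nu(N)$ is the least $k$ with $N\leq N_k$, we obtain $\nu(N)=\lceil(N-c_d)/\sigma\rceil$ for large $N$.
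\end{proof}

\begin{proof}[Proof of Corollary \ref{cycles}]
The first statement is trivial for $N<\sigma d^4$. For larger $N$, Proposition \ref{socle} and Lemma \ref{weyl} show that the multilinear invariants are spanned by products $\tr(u)f$. Here $u$ is a nonempty word of length at most $\sigma$, and $f$ is a multilinear invariant of the remaining matrices. Apply induction to $f$.

A permutation of the kind in the second statement has at least $(N-C)/s$ cycles. If these permutations span $A_{N,d}$ then $\nu(N)\geq(N-C)/s$. For large $N$ this contradicts Proposition \ref{upper}.
\end{proof}

\begin{proof}[Proof of Corollary \ref{sdp}]
Let $\lambda$ be the largest eigenvalue of $H$. The positive semidefinite square root $p$ of $\lambda-H$ is a polynomial in $H$, so it lies in $A_{N,d}$. It is therefore a polynomial of degree at most $\ell(N,d)$ in the transpositions, and $\lambda-H=p^*p$. Now use Theorem \ref{main}.
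\end{proof}

\section{The constant $\sigma_d$}\label{sigma}

Theorem \ref{slope} is the combination of the three propositions in this section. The first uses a classical pair of matrices which spans a space of nilpotent matrices but cannot be triangularized, see for instance \cite{MOR}.

\begin{proposition}
We have $\sigma_d\geq 2d-2$.
\end{proposition}

\begin{proof}
For $d=2$ take the matrix units $E_{12}$ and $E_{21}$. For $d\geq3$ take
\begin{equation}
x=\sum_{i=1}^{d-1}E_{i,i+1},\qquad y=E_{d-1,1}-E_{d,2}.
\end{equation}
The matrix $x$ lowers the index of a basis vector by $1$, and $y$ raises it by $d-2$. So a word of nonzero trace with $b$ letters $y$ has $(d-2)b$ letters $x$, and its length is $(d-1)b$. If $b=1$ then the word is a cyclic rotation of
\begin{equation}
yx^{d-2}=E_{d-1,d-1}-E_{d,d},
\end{equation}
which has trace $0$. The square of this matrix has trace $2$. Hence the shortest nonempty word of nonzero trace has length $2d-2$.
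\end{proof}

Let $L_d$ be the least $L$ such that, for every set of complex $d\times d$ matrices, the words of length at most $L$ span the unital algebra which the set generates. The empty word is included. Shitov \cite{S} proved that $L_d\leq 2d\log_2d+4d$. Passing from such length bounds to traces is a standard step, used for example by Derksen and Makam \cite{DM}.

\begin{proposition}\label{length}
We have $\sigma_d\leq L_d+1$.
\end{proposition}

\begin{proof}
A nonempty word is a letter followed by a word. So it is a linear combination of words of lengths $1,\ldots,L_d+1$. If all of those have trace zero, it has trace zero too.
\end{proof}

The last proposition looks for a matrix of rank one, as is customary in work on $L_d$, see \cite{Pa}.

\begin{proposition}
If $2\leq d\leq5$ then $\sigma_d\leq 2d-2$.
\end{proposition}

\begin{proof}
Let $Y$ be a tuple in which some nonempty word has nonzero trace. Suppose that all words of lengths $1,\ldots,2d-2$ have trace zero. Replacing $\C^d$ by the direct sum of its composition factors changes no traces. So we may assume that the unital algebra $B$ generated by $Y$ is semisimple. The form $\tr(ab)$ is then nondegenerate on $B$.

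Let $S$ be the linear span of $Y$. Since $2d-2\geq d$, every $h\in S$ satisfies $\tr h=\cdots=\tr h^d=0$, and so is nilpotent. If $h^2=0$ for all $h\in S$, then the elements of $S$ anticommute and every word of length greater than $\dim S$ is zero. All nonempty words are then nilpotent, contrary to our assumption on $Y$.

So some $h\in S$ has a largest Jordan block of size $s\geq3$. As $d\leq5$, there is only one block of that size. Therefore $h^{s-1}=e\otimes\varphi$ has rank one, where $e$ is a vector and $\varphi$ is a linear form. By nondegeneracy there is an element $b\in B$ with
\begin{equation}
\varphi(be)=\tr(h^{s-1}b)\neq0.
\end{equation}
The spans of the vectors $ue$, over words $u$ of length at most $j$, increase strictly with $j$ until they reach $Be$. They do so by $j=d-1$. Hence $\tr(h^{s-1}u)\neq0$ for some word $u$ of length at most $d-1$. But $h^{s-1}u$ is a linear combination of nonempty words of length at most $(s-1)+(d-1)\leq 2d-2$. This is a contradiction.
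\end{proof}

\end{document}
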